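\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Na}{\mathcal N}
\newcommand{\Ta}{\mathcal T}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Discriminants, toric $K$--theory and critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the formula of Horja and Katzarkov relating
toric $K$--theory to multiplicities of discriminants. Both sides count
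the critical points of one function in one small ball. The theory of
the principal $A$-determinant, on which the original proof rests, is
not used.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem
of Horja and Katzarkov \cite{HK}. We show that it is an instance of
conservation of number.

\medskip

Let $A$ be a finite generating set of the lattice $N=\ZZ^d$ on which an
integral linear function $h$ takes the value $1$, and let
$Q=\conv(A)$. The vertices of the secondary polytope of $A$ correspond
to toric Calabi--Yau Deligne--Mumford stacks. An edge $F$ corresponds to
a wall crossing between two of them, governed by a smaller toric stack
$Z_F$. Following a proposal of Aspinwall, Plesser and Wang \cite{APW},
one attaches to each face $\Gamma$ of $Q$ a category $D_\Gamma$ and a
discriminant $\Delta_\Gamma$. Mirror symmetry suggests that $D^b(Z_F)$
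is built from $n_{\Gamma,F}$ copies of each $D_\Gamma$, where
$n_{\Gamma,F}$ is the multiplicity of $\Delta_\Gamma$ along the wall
(cf.\ Proposition \ref{prop:n}). Theorem 3.7 of \cite{HK} confirms this
on the level of ranks.

\medskip

{\bf Theorem \ref{main}.} {\it Every edge $F$ of the secondary polytope
satisfies
$$
\rk K_0(D^b(Z_F))=\sum_{\Gamma} n_{\Gamma,F}\cdot \rk K_0(D_\Gamma),
$$
where $\Gamma$ runs through the non-empty faces of $Q$.}

\medskip

The proof in \cite{HK} deduces this from three theorems of Gelfand,
Kapranov and Zelevinsky on the principal $A$-determinant: its prime
factorization, its Newton polytope, and the product formula for its
coefficient restrictions
\cite[Theorems 10.1.2, 10.1.4, 10.1.12$'$]{GKZ}. The deduction is
brief, but those theorems carry its whole weight (cf.\ Remark
\ref{rem:back}). Esterov \cite{Est} has another proof of the
factorization, through a relative Kouchnirenko--Bernstein formula.
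Huang and Zhou \cite{HZ} prove a finer statement, conjectured by Kite
and Segal \cite{KS}, but take the theorem above as an input.

We replace all three theorems by one local count, Proposition
\ref{prop:count}, which we apply twice. Consider the critical points of
a general Laurent polynomial on the orbits of an affine toric variety.
The count applied to a face shows that each critical point on the orbit
of $\Gamma$ has multiplicity $\rk K_0(D_\Gamma)$. Now degenerate the
coefficients in the direction normal to $F$. The count applied to the
circuit of $F$ shows that critical points of total multiplicity
$\rk K_0(D^b(Z_F))$ converge to a certain point. Exactly $n_{\Gamma,F}$
of them lie on the orbit of $\Gamma$, because critical values are, up
to sign, roots of discriminants. Besides basic toric geometry, the
tools are the theorems of Sard, Hurwitz and Rouch\'e.

\medskip

The ingredients have precedents. The count is a local form of the toric
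degenerations of Kapranov, Sturmfels and Zelevinsky \cite{KSZ} and of
the polyhedral homotopy of Huber and Sturmfels \cite{HS}, and the
perturbation in its proof is the one in Givental's equivariant mirror
\cite{Giv}. That the convergent critical points of a mirror potential
measure the cohomology of a toric space is known from
\cite{FOOO,GW,Iri}. Lemma \ref{lem:gen} is a form of biduality, close to
Kapranov's Horn uniformization \cite{Kap}, and Lemma \ref{lem:limit}
follows the viewpoint of tropical discriminants \cite{DFS}. What we add
is that a single count treats both $Z_F$ and $D_\Gamma$ and yields the
formula directly.

\section{Review of toric stacks and discriminants}

We write $A=\{v_0,\dots,v_n\}$ and identify subsets of $A$ with sets of
indices; in particular, $j\in\Gamma$ means $v_j\in\Gamma$. The spans of
a subset $B$ are denoted by $\ZZ B$, $\RR B$, $\CC B$. We put
$T=\Hom(N,\CC^\times)$, and $ct^\psi$ stands for the vector with entries
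$c_jt^{\psi_j}$.

\subsection{Toric stacks}
A stacky fan consists of a finitely generated abelian group $M$, a
simplicial fan in $M_\RR$, and elements $w_1,\dots,w_m\in M$ generating
its rays. Its stack is $X=[V/G]$, where $V\subset\CC^m$ consists of the
points whose vanishing coordinates index a cone, and $G$ is a
diagonalizable group acting through characters $\chi_1,\dots,\chi_m$.
The differentials $\theta_j$ of the $\chi_j$ identify the Lie algebra of
$G$ with the space of relations $\sum\theta_jw_j=0$ in $M_\CC$. For a
cone $J$ of full dimension, the subgroup
$G_J=\bigcap_{j\notin J}\ker\chi_j$ has order $[M:\ZZ J]$; see
\cite[\S\S3--4]{BCS}.

The next formula is standard. We recall its proof, following Borisov
and Horja \cite{BH}, since $M$ may have torsion.

\begin{proposition}\label{prop:rank}
If the support of the fan is convex and of full dimension, then
$\rk K_0(D^b(X))=\sum_J[M:\ZZ J]$, summed over the maximal cones.
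\end{proposition}

\begin{proof}
By the localization sequence and the Koszul resolutions of the deleted
coordinate subspaces, $K_0(D^b(X))\otimes\CC$ is the quotient of
$\CC[G]$ by the products $\prod_{j\in P}(1-\chi_j)$, where $P$ is not a
cone. This ring is supported at those $g$ for which
$\tau=\{j:\chi_j(g)\ne1\}$ is a cone. In exponential coordinates at $g$,
it becomes the Stanley--Reisner ring of the link of $\tau$ modulo the
linear system of parameters $\sum_{j\notin\tau}\theta_jw_j\bmod\CC\tau$.
The link is a ball or a sphere, hence Cohen--Macaulay by Reisner's
theorem, so the length at $g$ is the number of its facets
\cite[Chapter 5]{BrH}. This is the number of maximal cones
$J\supset\tau$, that is, of those with $g\in G_J$. Summing over $g$
gives $\sum_J|G_J|$.
\end{proof}

\subsection{Cells and circuits}
A \emph{cell} of a weight $\psi\in\RR^A$ is a set
$\{j:y(v_j)=\psi_j\}$, where $y$ is a linear function on $N_\RR$ with
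$y(v_j)\ge\psi_j$ for all $j$. A maximal cell $C$ spans $N_\RR$ and
determines its function $y_C$. The cones over the cells subdivide
$K=\RR_{\ge0}A$. The cones over the cells containing a given cell $B$
project to a fan in $N_\RR/\RR B$, whose support is the image of $K$.

Fix an edge $F$ of the secondary polytope, and let $\Na_F$ be the
relative interior of its normal cone. We recall from
\cite[\S7.2, Proposition 7.2.12]{GKZ} the facts needed to define $Z_F$.
The edge determines a circuit $I\subset A$. Let $l\in\ZZ^A$ be its
primitive relation, so that $l$ has support $I$, $\sum l_jv_j=0$ and
$\sum l_j=0$. Then $\Na_F$ is an open convex cone in $l^\perp$,
consisting of all weights with a certain collection of cells. The
maximal cells are either bases of $N_\RR$ or sets $I\sqcup J$, where $J$
is a \emph{separating set}. Each such $J$ projects to a basis of
$N_\RR/\RR I$. Hence $I$ is a cell, and for $\psi\in\Na_F$
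\begin{equation}\label{eq:rel}
\text{every linear relation supported on a cell is a multiple of } l.
\end{equation}

\begin{lemma}\label{lem:bin}
Let $B$ be a cell of a weight $\psi$, possibly empty, and suppose that
no cell contains $B\cup P$. Then there are a maximal cell $C\supset B$,
a number $\delta>0$, and integers $k>0$ and $k_i$, with $k_i\ge0$ for
$i\in C\setminus B$, such that
\begin{equation}\label{eq:bin}
k\sum_{j\in P}v_j=\sum_{i\in C}k_iv_i,\qquad
\prod_{j\in P}\xi_j^{k}=t^{-\delta}\prod_{i\in C}\xi_i^{k_i}
\end{equation}
for all $t>0$ and all $\xi$ in
$\Xi_t=\{(t^{\psi_j}x^{v_j})_{j\in A}:x\in T\}$. Consequently, any limit
of points of $\overline{\Xi}_t$ as $t\to\infty$ is supported on a cell.
\end{lemma}

\begin{proof}
Modulo $\RR B$, the vector $\sum_Pv_j$ lies in the cone over some maximal
cell $C\supset B$. This gives the first identity. The second follows with
$\delta=k\sum_P(y_C(v_j)-\psi_j)$, which is positive as
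$P\not\subset C$. For $B=\emptyset$ the second identity is polynomial in
$\xi$, so it holds on $\overline{\Xi}_t$ and prevents $P$ from being the
support of a limit.
\end{proof}

\subsection{Discriminants}
Let $\Gamma$ be a non-empty face of $Q$ and $c\in\CC^A$. The polynomial
$\sum_{j\in\Gamma}c_jx^{v_j}$ is singular at $x\in T$ precisely when
\begin{equation}\label{eq:sing}
\sum_{j\in\Gamma}c_jx^{v_j}\,v_j=0 .
\end{equation}
The closure of the set of $c$ for which such an $x$ exists is a proper
irreducible subvariety $\nabla_\Gamma\subset\CC^A$. The discriminant
$\Delta_\Gamma$ is its irreducible equation if it is a hypersurface, and
is $1$ otherwise. We denote by $\ini_\psi\Delta_\Gamma$ the coefficient
of the highest power of $t$ in $\Delta_\Gamma(ct^\psi)$. Up to a constant
and a monomial, the discriminant of the circuit is
$$
\Delta_I(c)=c^l-l^l,\qquad\text{where } c^l=\prod_{j\in I}c_j^{l_j}.
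$$
It is an irreducible Laurent polynomial, since $l$ is primitive.

\subsection{Conservation of number}\label{sec:rouche}
We use Rouch\'e's theorem in the following form \cite[\S10]{Chi}. Let
$Y\subset\CC^n$ be a closed irreducible variety of dimension $m$, let
$g:\CC^n\to\CC^m$ be linear, and let $U$ be an open ball with
$\|g\|\ge\epsilon>0$ on $Y\cap\partial U$. For $\|\beta\|<\epsilon$, the
equation $g=\beta$ has finitely many solutions in $Y\cap U$. Count each
with its \emph{multiplicity}, the local degree of $g|_Y$. The total is
independent of $\beta$ and is unchanged by a small perturbation of $g$.

\section{$K$--theory and multiplicities of critical points}

The stacks on the two sides of the theorem come from one construction.

\begin{definition}
A cell $B$ of $\psi$ has \emph{simplicial link} if every maximal cell
containing it has the form $B\sqcup J$, where $J$ projects bijectively
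to a basis of $N_\RR/\RR B$. These sets $J$ are then the maximal cones
of a stacky fan in $N/\ZZ B$. We write $r(B,\psi)$ for the rank of the
Grothendieck group of its stack.
\end{definition}

By Proposition \ref{prop:rank},
\begin{equation}\label{eq:r}
r(B,\psi)=\sum_J\,[N:\ZZ(B\cup J)].
\end{equation}
For $B=I$ and $\psi\in\Na_F$, the stack is $Z_F$ by definition
\cite[Definition 3.4]{HK}.

Next let $B=A\cap\Gamma$, and use bars for images in $N_\RR/\RR B$.
Triangulate the bounded faces of the polyhedron
$\bar K_+=\conv\{\bar v_j:j\notin B\}+\bar K$, with vertices among the
$\bar v_j$. The cones over the simplices form a stacky fan in $N/\ZZ B$,
and $D_\Gamma$ is the bounded derived category of its stack
\cite[Definition 3.1 and the proof of Proposition 3.3]{HK}. For
$\Gamma=Q$ the stack is a point. Proposition \ref{prop:rank} gives
$\rk K_0(D_\Gamma)=i(\Gamma)u(\Gamma)$, where
$i(\Gamma)=[N\cap\RR B:\ZZ B]$ and $u(\Gamma)$ is the normalized volume
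of $\bar K\setminus\bar K_+$. We are therefore free to choose the
triangulation.

For the weight equal to $0$ on $B$ and to $1$ elsewhere, the cells
containing $B$ correspond to the bounded faces of $\bar K_+$. A small
generic rational perturbation of its values off $B$ triangulates these
faces. Clearing denominators, we get $\eta\in\ZZ^A$, vanishing on $B$,
for which $B$ has simplicial link and $r(B,\eta)=\rk K_0(D_\Gamma)$. As
each $J$ lies on a bounded facet, there is a linear function $y$,
depending on $J$, with
\begin{equation}\label{eq:nef}
y=0\text{ on }B,\qquad y=1\text{ on }J,\qquad
y\ge1\text{ on }A\setminus B.
\end{equation}

\medskip

We now describe what is to be counted. Number $A$ so that $0\in I$, and
let $H=\{x\in T:x^{v_0}=1\}$. For $a=(a_1,\dots,a_n)\in(\CC^\times)^n$
and $0\in B\subset A$, let $O_B(a)$ be the set of vectors
$z=(z_1,\dots,z_n)$ of the form
$$
z_j=a_jx^{v_j}\ \ (j\in B),\qquad z_j=0\ \ (j\notin B),\qquad x\in H.
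$$
It is a coset of a subtorus of $(\CC^\times)^{B\setminus0}$. The closure
$Y(a)$ of $O_A(a)$ in $\CC^n$ is an affine toric variety of dimension
$d-1$. Its orbits are the sets $O_\Gamma(a):=O_{A\cap\Gamma}(a)$ for the
faces $\Gamma$ containing $v_0$ \cite[\S5.1]{GKZ}. Put
$$
W(z)=\sum_{j=1}^nz_j,\qquad
\mu(z)=\sum_{j=1}^nz_jv_j\in N_\CC/\CC v_0\cong\CC^{d-1}.
$$
On $O_B(a)$, the map $\mu$ takes values in $\CC B/\CC v_0$ and is the
logarithmic gradient of $W$. Its zeros there are thus the critical
points of $W|_{O_B(a)}$. Such a zero is \emph{nondegenerate} if $\mu$ is
injective on the tangent space of $O_B(a)$. Multiplicities, in contrast,
will always refer to the whole variety $Y$.

\begin{proposition}\label{prop:count}
Let $B\ni0$ be a cell of $\psi$ with simplicial link, and assume that
$\psi|_B=0$. Let $p$ be a nondegenerate zero of $\mu$ on $O_B(a)$, and
$U$ a sufficiently small ball around $p$. For large real $t$, the map
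$\mu$ has $r(B,\psi)$ zeros on $Y(at^\psi)\cap U$, counted with
multiplicity. They tend to $p$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For each maximal cell $B\sqcup J$, let $E_J=O_B(a)\times\CC^J$. Since
$p$ is nondegenerate and $J$ is a basis modulo $\CC B$, the map
$\mu|_{E_J}$ is a local isomorphism at $p$. Take $U$ so small that $\mu$
is an injective immersion on each $E_J\cap\overline U$ and the
$B$-coordinates do not vanish on $\overline U$.

The $B$-part of a point of $Y(at^\psi)\cap\overline U$ lies in $O_B(a)$,
because $\psi|_B=0$. Lemma \ref{lem:bin}, with $\xi_0=1$ and
$\xi_j=z_j/a_j$, then shows that all limits of such points as
$t\to\infty$ lie in $\bigcup_JE_J$. Hence the zeros in $\overline U$ tend
to $p$, and there is $\epsilon>0$ with $\|\mu\|\ge\epsilon$ on
$Y(at^\psi)\cap\partial U$ for all large $t$. By \S\ref{sec:rouche}, we
may count instead the solutions of $\mu=\beta$, for a fixed small
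general $\beta$.

This equation has one solution $p_J$ in $E_J\cap\overline U$, and it
lies in $U$. The $J$-coordinates of $p_J$ are the coordinates of $\beta$
modulo $\CC B$ in the basis $J$, so they are nonzero. Thus the points
$p_J\in O_{B\cup J}(a)$ are distinct, and the solutions on
$Y(at^\psi)\cap U$ can accumulate only at them.

Fix $C=B\cup J$. Subtracting $y_C$ from $\psi$ amounts to translating
$x$ in $H$, so it does not change $Y(at^\psi)$. We may therefore assume
that $\psi=0$ on $C$ and $\psi<0$ elsewhere. The map $H\to O_C(a)$ is an
unramified covering of degree $[N:\ZZ C]$, and $C$ lies in no proper
face. So the part of $Y(at^\psi)$ above a small neighborhood of $p_J$ in
$O_C(a)$ consists of $[N:\ZZ C]$ disjoint graphs. On each of them, a
coordinate $z_j$ with $j\notin C$ is $t^{\psi_j}$ times a fixed
holomorphic function, and so tends to zero uniformly. By the implicit
function theorem, for large $t$ each graph carries exactly one solution,
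of multiplicity one. Summing over $J$ gives \eqref{eq:r}.
\end{proof}

\begin{lemma}\label{lem:gen}
There is a dense Zariski open set $\Omega\subset(\CC^\times)^n$ such
that, for $a\in\Omega$ and every face $\Gamma\ni v_0$:
\begin{enumerate}
\item[(i)] the zeros of $\mu$ on $O_\Gamma(a)$ are nondegenerate, and
they form a finite unramified covering of $\Omega$, possibly empty;
\item[(ii)] $z\mapsto-W(z)$ maps them bijectively onto the roots of the
polynomial $\Delta_\Gamma(\,\cdot\,,a)$, and these roots are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed point of the torus $O_\Gamma(1)$, which has dimension
$\dim\Gamma$, the condition $\mu=0$ consists of $\dim\Gamma$ independent
linear equations on $a$. The pairs $(a,z)$ with $z\in O_\Gamma(a)$ and
$\mu(z)=0$ thus form a smooth variety of dimension $n$, possibly empty.
The algebraic Sard theorem for the projection to $a$ gives (i).

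Using $h$, a solution $x$ of \eqref{eq:sing} can be rescaled to lie in
$H$. For $c=(c_0,a)$, the equation then says that $\mu(z)=0$ and
$c_0=-W(z)$. The points of $\nabla_\Gamma$ added by taking the closure
form a set of dimension less than $n$, as does all of $\nabla_\Gamma$ if
it is not a hypersurface. Such a set misses $\CC\times\{a\}$ for general
$a$. So the values $-W(z)$ are exactly the roots. These are simple for
general $a$, since $\Delta_\Gamma$ is squarefree.

Along a local branch $z(a)$ of zeros we have
$a_j\,\partial W(z(a))/\partial a_j=z_j(a)$, because the variation of
$x$ contributes nothing at a critical point. The function $W(z(a))$
therefore determines the branch. Hence distinct zeros have distinct
values of $W$ for general $a$.
\end{proof}

Here is the first application of the count.

\begin{proposition}\label{prop:mult}
For $a\in\Omega$, every zero $p\in O_\Gamma(a)$ of $\mu$ has
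multiplicity $\rk K_0(D_\Gamma)$ on $Y(a)$.
\end{proposition}

\begin{proof}
Take $B=A\cap\Gamma$ and $\eta$ as above. Since $\eta|_B=0$, the point
$p$ is a zero on $Y(at^\eta)=t^\eta Y(a)$ for every $t\in\CC^\times$. The
set of $t$ with $at^\eta\in\Omega$ contains $1$, so it is cofinite and
connected. On this set no other zero collides with $p$, by Lemma
\ref{lem:gen}(i). Applying \S\ref{sec:rouche} to the maps
$z\mapsto\mu(zt^\eta)$ on $Y(a)$, we see that the multiplicity of $p$ is
constant there. By Proposition \ref{prop:count}, it remains to show that
$p$ is the only zero in $Y(at^\eta)\cap U$ for large real $t$.

Suppose that there are other zeros $z$ for a sequence $t\to\infty$. They
do not lie on $O_\Gamma(a)$, where $p$ is isolated, so
$z'=(z_j)_{j\notin B}$ is nonzero. Let $\zeta$ be a limit point of
$z'/\|z'\|$, and $P$ its support. Then $\sum_P\zeta_jv_j\in\CC B$, so no
cell contains $B\cup P$. Lemma \ref{lem:bin} gives identities
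\eqref{eq:bin} with $C=B\sqcup J$, and the second holds on
$Y(at^\eta)\cap U$ by continuity. Applying the function $y$ of
\eqref{eq:nef} to the first gives $\sum_Jk_i\ge k|P|$. On $U$ all
coordinates are bounded and the $B$-coordinates are bounded away from
zero, so
$$
\prod_{j\in P}|z_j|^k\le{\rm const}\cdot t^{-\delta}\,\|z'\|^{k|P|}.
$$
In the limit $\prod_P\zeta_j=0$, a contradiction.
\end{proof}

We turn to the edge $F$.

\begin{lemma}\label{lem:limit}
Let $\psi\in\Na_F$, and let $c(t)\to c\in(\CC^\times)^A$ along a sequence
$t\to\infty$. Suppose that $\sum_{j\in\Gamma}c_j(t)t^{\psi_j}x^{v_j}$ has
a singular point, and let $\lambda(t)\in\CC^A$ be the vector of its terms
at that point, extended by zero off $\Gamma$. Then $[\lambda(t)]\to[l]$
in $\PP^n$, and $\Delta_I(c)=0$.
\end{lemma}

\begin{proof}
Rescale the singular point so that $\|\lambda(t)\|=1$. Since $\Gamma$ is
a face, the vector $(\lambda_j(t)/c_j(t))$ lies in $\overline{\Xi}_t$.
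Every limit point of $\lambda(t)$ is supported on a cell by Lemma
\ref{lem:bin}, is a linear relation by \eqref{eq:sing}, and so is a
multiple of $l$ by \eqref{eq:rel}. In particular $I\subset\Gamma$. As
$\sum l_jv_j$, $\sum l_j\psi_j$ and $\sum l_j$ all vanish, we get
$c(t)^l=\lambda(t)^l\to l^l$.
\end{proof}

The lemma shows that the multiplicities of \cite[Definition 3.8]{HK} are
well defined.

\begin{proposition}\label{prop:n}
There is an integer $n_{\Gamma,F}\ge0$ such that, for all
$\psi\in\Na_F$, the form $\ini_\psi\Delta_\Gamma$ equals
$\Delta_I^{\,n_{\Gamma,F}}$ up to a constant and a monomial.
\end{proposition}

\begin{proof}
Let $c\in(\CC^\times)^A$ be a zero of $\ini_\psi\Delta_\Gamma$. Hurwitz's
theorem on a general line through $c$ gives $c(t)\to c$ with
$c(t)t^\psi\in\nabla_\Gamma$. Singular polynomials are dense in
$\nabla_\Gamma$, so after moving $c(t)$ slightly we can apply Lemma
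\ref{lem:limit} and get $\Delta_I(c)=0$. Since $\Delta_I$ is irreducible,
$\ini_\psi\Delta_\Gamma$ has the stated shape. Its exponents then differ
by multiples of $l$, so it is locally constant, hence constant, for
$\psi$ in $\Na_F\subset l^\perp$.
\end{proof}

The second application of the count proves the formula.

\begin{theorem}[Horja--Katzarkov]\label{main}
Every edge $F$ of the secondary polytope satisfies
$$
\rk K_0(D^b(Z_F))=\sum_{\Gamma} n_{\Gamma,F}\cdot \rk K_0(D_\Gamma),
$$
where $\Gamma$ runs through the non-empty faces of $Q$.
\end{theorem}

\begin{proof}
Choose an integral $\psi\in\Na_F$ with $\psi|_I=0$; this is possible
because subtracting a linear function does not change the cells. Fix
$a\in\Omega$ and a root $s\in\CC^\times$ of $\Delta_I(\,\cdot\,,a)$,
necessarily simple. Put
$$
p=\frac{s}{l_0}\,(l_1,\dots,l_n),\qquad\text{so that}\quad
\mu(p)=0,\quad -W(p)=s.
$$
As $l$ is primitive, $O_I(a)$ is the hypersurface
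$\prod_{j\in I\setminus0}(z_j/a_j)^{l_j}=1$ in
$(\CC^\times)^{I\setminus0}$. It contains $p$ because $\Delta_I(s,a)=0$.
The kernel of $\mu$ on $\CC^{I\setminus0}$ is $\CC p$. This line is not
tangent to $O_I(a)$, since the defining monomial has degree $-l_0\ne0$.
So $p$ is nondegenerate. By Proposition \ref{prop:count}, for large $t$
the zeros of $\mu$ on $Y(at^\psi)\cap U$ have total multiplicity
$r(I,\psi)=\rk K_0(D^b(Z_F))$.

We count the same zeros orbit by orbit, noting that $at^\psi\in\Omega$
for large $t$. Let $\Gamma\ni v_0$. After division by a power of $t$, the
polynomial $\Delta_\Gamma(\,\cdot\,,at^\psi)$ converges to
$\ini_\psi\Delta_\Gamma(\,\cdot\,,a)$, which vanishes at $s$ to order
$n_{\Gamma,F}$. By Hurwitz's theorem, exactly $n_{\Gamma,F}$ of its roots
tend to $s$. By Lemma \ref{lem:gen}(ii), they are the values $-W(z)$ at
exactly $n_{\Gamma,F}$ zeros $z\in O_\Gamma(at^\psi)$. For these zeros
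Lemma \ref{lem:limit} gives $[-W(z):z]\to[l]$, hence $z\to p$.
Conversely, the zeros in $U$ tend to $p$, so they satisfy $-W(z)\to s$.

Thus $U$ contains exactly $n_{\Gamma,F}$ zeros on the orbit of $\Gamma$,
each of multiplicity $\rk K_0(D_\Gamma)$ by Proposition
\ref{prop:mult}. Finally, if $v_0\notin\Gamma$, then $\Delta_\Gamma$ does
not involve $c_0$, and $n_{\Gamma,F}=0$.
\end{proof}

\section{Applications}

\begin{example}
Let $v_0,\dots,v_4$ be the points $(0,0)$, $(1,0)$, $(-1,0)$, $(0,2)$,
$(0,3)$, placed at height $1$ in $\ZZ^3$. The circuit $I=\{0,1,2\}$ spans
the bottom side $\Gamma$ of the triangle $Q$, and
$D_\Gamma=D^b([\CC/\ZZ_2])$. Here $Y(a)$ is the product of $\CC^\times$
and a cuspidal cubic, and
$$
W=a_1x+a_2x^{-1}+a_3y^2+a_4y^3,\qquad
\mu=\bigl(a_1x-a_2x^{-1},\ y^2(2a_3+3a_4y)\bigr).
$$
Fix a root $x$ of the first component. There is a double zero $p$ at
$y=0$, on the orbit of $\Gamma$. There is also a simple zero on the open
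orbit, whose coordinates $z_3,z_4$ are proportional to $a_3^3/a_4^2$.

For $\psi=(0,0,0,-1,0)$ we have $Z_F=[\CC/\ZZ_3]$. The simple zero tends
to $p$, and the theorem reads $3=1\cdot2+1\cdot1$. For
$\psi=(0,0,0,0,-1)$ we have $Z_F=[\CC/\ZZ_2]$. The simple zero escapes,
and the theorem reads $2=1\cdot2+0\cdot1$. In agreement with this, the
two initial forms of
$$
\Delta_Q=(27c_0c_4^2+4c_3^3)^2-2916\,c_1c_2c_4^4
$$
are $729c_4^4(c_0^2-4c_1c_2)$ and $16c_3^6$.
\end{example}

The description of the Newton polytope of the principal $A$-determinant
\cite[Theorems 10.1.2 and 10.1.4]{GKZ}, an input in \cite{HK}, now
follows up to translation. Recall that the vertices of the secondary
polytope are the vectors $\phi_\Ta$ of the regular triangulations $\Ta$,
where $\phi_\Ta(v)$ is the total normalized volume of the maximal
simplices with vertex $v$.

\begin{corollary}\label{cor:gkz}
The Newton polytope of $\prod_\Gamma\Delta_\Gamma^{\,i(\Gamma)u(\Gamma)}$
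is a translate of the secondary polytope.
\end{corollary}

\begin{proof}
For $\psi$ in the open normal cone of $\phi_\Ta$, no cell supports a
nonzero relation. The argument of Lemma \ref{lem:limit} and Proposition
\ref{prop:n} then shows that $\ini_\psi\Delta_\Gamma$ is a single term,
whose exponent $e_\Gamma(\Ta)$ is constant on that cone. For an edge
$F=[\phi_\Ta,\phi_{\Ta'}]$, choose the sign of $l$ so that
$\phi_\Ta-\phi_{\Ta'}$ is a positive multiple of $l$. Proposition
\ref{prop:n} gives $e_\Gamma(\Ta)-e_\Gamma(\Ta')=n_{\Gamma,F}\,l$.

The two triangulations differ in the simplices $(I\setminus i)\cup J$.
Such a simplex belongs to one or the other according to the sign of
$l_i$, and has volume $|l_i|\cdot[N:\ZZ(I\cup J)]$. This gives the known
formula for an edge (cf.\ \cite{Han}),
$$
\phi_\Ta-\phi_{\Ta'}=\sum_J[N:\ZZ(I\cup J)]\cdot l .
$$
By \eqref{eq:r} and Theorem \ref{main}, the vector
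$\phi_\Ta-\sum_\Gamma i(\Gamma)u(\Gamma)e_\Gamma(\Ta)$ takes the same
value at the two ends of every edge. It is therefore independent of
$\Ta$.
\end{proof}

\begin{remark}\label{rem:back}
Read backwards, this computation derives Theorem \ref{main} from Corollary
\ref{cor:gkz}, since lattice lengths of edges add under Minkowski sums.
Quoting \cite[Theorems 10.1.2 and 10.1.4]{GKZ} thus amounts to assuming
the numerical content of the theorem.
\end{remark}

\section{Final comments}

Like the theorem of \cite{HK}, our argument concerns ranks only, and it
constructs no semiorthogonal decomposition. It does attach a geometric
object to each expected component: a copy of $D_\Gamma$ in $D^b(Z_F)$
corresponds to a critical point on the orbit of $\Gamma$ which converges
to $p$. This agrees with the picture of \cite{APW}, in which a component
of the discriminant comes from a Coulomb problem along the face, and its
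category from a Higgs problem in the transverse directions. It would be
interesting to know whether paths to the corresponding critical values
determine the semiorthogonal decompositions studied in \cite{KS,HZ}.

\end{document}
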